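\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\tL}{\widetilde{\mathcal L}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\DSs}{DS_{\mathrm{sym}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Lip}{Lip}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{The symmetric dimension spectrum of the Apollonian gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

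\begin{abstract}
We prove that every number between $0$ and the Hausdorff dimension of the Apollonian gasket is the dimension of a subsystem of the infinite Apollonian system whose limit set keeps all six symmetries of the gasket. This strengthens the full spectrum theorem of Chousionis, Leykekhman, Urba\'nski and Wendt, and the proof needs no computer. For an arbitrary infinite set of digits we give a necessary and sufficient condition for the symmetric spectrum to be a finite union of intervals. We also show that all arithmetic progressions starting at $a$ have full spectrum if and only if $a\ge5$, and that the best distortion constant of the system is $(7+2\sqrt{10})/3$.
\end{abstract}

\maketitle

\section{Introduction}

Take a curvilinear triangle bounded by three mutually tangent circles, remove its inscribed open disk, and repeat this in each of the triangles that are left. What remains is the Apollonian gasket. Its Hausdorff dimension, $1.30568\dots$, was studied by Boyd \cite{boyd}. It was computed rigorously to 128 digits by Vytnova and Wormell \cite{VW}, and recently to 259 digits by De Leo \cite{deleo}.

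Mauldin and Urba\'nski \cite{MUapol} showed that, up to a countable set, the gasket is the limit set of an infinite conformal iterated function system (CIFS) on the closed unit disk $\D$. With $\lambda=\sqrt3$, $\xi=e^{2\pi i/3}$ and $I=\{1,\dots,6\}\times\N$, this system is
\begin{equation}\label{eq:system}
\cA=\{\phi_{k,n}\}_{(k,n)\in I},\qquad
\phi_{k,n}(z)=\xi^k f^n\big(\xi^{(-1)^k}f(z)\big),\qquad
f(z)=\frac{(\lambda-1)z+1}{-z+\lambda+1},
\end{equation}
where $f^n$ is the $n$-th iterate. We call $n$ the \emph{digit} of the letter $(k,n)$.

The \emph{dimension spectrum} $DS(\mathcal S)$ of a CIFS $\mathcal S$ is the set of Hausdorff dimensions of the limit sets of its subsystems. It is \emph{full} if it equals $[0,\dim_H J_{\mathcal S}]$. Kesseb\"ohmer and Zhu \cite{KZ} proved that real continued fractions have full spectrum. Chousionis, Leykekhman and Urba\'nski proved the same for complex continued fractions \cite{dimspec}, and for real continued fractions with digits in any arithmetic progression, in the primes, or in the squares \cite{ifscont}. For the digits $\{n^q\}_{n\in\N}$, Chitanga, Lemmens and Nussbaum \cite{CLN} found that the spectrum is a finite union of intervals, which is full exactly when $q\le5$.

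The closest earlier result is the theorem of Chousionis, Leykekhman, Urba\'nski and Wendt \cite{CLUW} that $DS(\cA)$ is full. Their proof has eighteen steps, which rest on computer assisted dimension estimates. It selects the letters of $I$ one at a time, so the subsystems it produces need not have any symmetry.

We only allow restrictions on the digits. For $F\subset\N$ let $\cA_F$ be the subsystem with alphabet $\{1,\dots,6\}\times F$, and put $h(F)=\dim_H J_{\cA_F}$, with $h(\emptyset)=0$. The limit set of $\cA_F$ is invariant under $z\mapsto\xi z$ and $z\mapsto\bar z$. The \emph{symmetric spectrum} of a set $E\subset\N$ is
$$\DSs(E)=\{h(F):F\subset E\}\subset DS(\cA_E).$$

\begin{thm}\label{thm:main}
For every $t\in[0,\dim_H J_\cA]$ there is a set $F\subset\N$ with $h(F)=t$. More generally, $\DSs(E)=[0,h(E)]$ for every set of the form $E=\{N,N+1,\dots\}$.
\end{thm}

This contains the theorem of \cite{CLUW}. The only numerical input is a short list of inequalities between explicit algebraic numbers.

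We then turn to arbitrary sets of digits. Write $E_{\le n}=E\cap[1,n]$, and define $E_{<n}$ and $E_{>n}$ likewise. For $n\in E$ consider the condition
\begin{equation}\tag{$*_n$}
h(E_{\le n})\le h(E\setminus\{n\}).
\end{equation}
It is the analogue of Kakeya's condition for a decreasing summable sequence, that a term be at most the sum of the later ones. Kakeya's condition decides when the set of subsums is an interval, or a finite union of intervals \cite{kakeya,GN}. Dimension is not additive in the digits, but the second characterization survives unchanged, and the first survives up to finitely many digits.

\begin{thm}\label{thm:crit}
There is an absolute constant $N_0$ such that the following hold for every infinite $E\subset\N$.
\begin{enumerate}
\item If $(*_n)$ fails for some $n\in E$, then $\DSs(E)$ misses the interval $\big(h(E\setminus\{n\}),h(E_{\le n})\big)$.
\item If $N\ge N_0$ and $(*_n)$ holds for all $n\in E_{>N}$, then
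\begin{equation}\label{eq:union}
\DSs(E)=\bigcup_{F\subset E_{\le N}}\big[h(F),\,h(F\cup E_{>N})\big].
\end{equation}
\item The following are equivalent:
\begin{enumerate}
\item $\DSs(E)$ is a finite union of closed intervals;
\item $\DSs(E)$ contains $[h(E)-\ve,h(E)]$ for some $\ve>0$;
\item $(*_n)$ holds for all but finitely many $n\in E$.
\end{enumerate}
\item If $E_{\le N_0}$ has at most one element, then $\DSs(E)=[0,h(E)]$ if and only if $(*_n)$ holds for all $n\in E$.
\end{enumerate}
\end{thm}

Thus, for any infinite $E$, the symmetric spectrum is full if and only if $(*_n)$ holds for all $n\in E_{>N_0}$ and the finitely many intervals in \eqref{eq:union}, with $N=N_0$, cover $[0,h(E)]$. We have not been able to remove the assumption on $E_{\le N_0}$ from (4); see Remark \ref{rem:open}.

Unlike in the case of continued fractions, not every arithmetic progression has full spectrum.

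\begin{thm}\label{thm:prog}
Let $a,d\in\N$ and $E=\{a,a+d,a+2d,\dots\}$. If $a\ge5$, then $\DSs(E)=DS(\cA_E)=[0,h(E)]$ for every $d$. If $a\le4$ and $d$ is large enough, then neither $\DSs(E)$ nor $DS(\cA_E)$ is an interval.
\end{thm}

Finally, it is shown in \cite{CLUW} that $5.900319$ is a distortion constant for $\cA$, and the authors ask for the best one. We answer this question.

\begin{thm}\label{thm:dist}
The best distortion constant of $\cA$ is
$$\sup_{\om\in I^*}\frac{\max_{\D}|\phi_\om'|}{\min_{\D}|\phi_\om'|}=\frac{7+2\sqrt{10}}{3}=4.4415\dots$$
\end{thm}

Let us outline the proofs. As in \cite{KZ,dimspec}, we choose the digits greedily. This succeeds when trading a digit for all the larger ones does not lower the dimension. In \cite{CLUW} the corresponding trade is estimated at the cost of a power of the distortion constant. We avoid this cost by passing to coordinates in which $f$ is a translation, and pairing the system with its reversal. Such a pairing is classical for the Gauss map. Here it gives an exact formula for the difference of the pressures of any two symmetric subsystems (Proposition \ref{prop:comp}). For Theorem \ref{thm:crit} we show in addition that, if trading a large digit $n$ does not lower the dimension when all smaller digits of $E$ are present, then it does not do so when some of them are absent (Proposition \ref{prop:key}).

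Section \ref{sec:prelim} collects the facts about pressure that we use. In Section \ref{sec:dist} we introduce the reversed system and prove Theorem \ref{thm:dist}. Section \ref{sec:press} contains the pressure estimates, and Section \ref{sec:spec} the proofs of Theorems \ref{thm:main}, \ref{thm:crit} and \ref{thm:prog}.

\section{Preliminaries}\label{sec:prelim}

Let $I^*$ be the set of finite words in $I$. For $\om\in I^N$ put $\phi_\om=\phi_{\om_1}\circ\dots\circ\phi_{\om_N}$ and $\|\phi'_\om\|=\max_\D|\phi'_\om|$. Since $\cA$ is a CIFS \cite{MUapol}, the supremum $K$ in Theorem \ref{thm:dist} is finite, and the chain rule gives
\begin{equation}\label{eq:quasi}
K^{-1}\|\phi'_\om\|\,\|\phi'_\upsilon\|\le\|\phi'_{\om\upsilon}\|\le\|\phi'_\om\|\,\|\phi'_\upsilon\|.
\end{equation}
For $B\subset I$ and $t\ge0$, the \emph{pressure} $P_B(t)$ is defined by
$$Z_N(B,t)=\sum_{\om\in B^N}\|\phi'_\om\|^t,\qquad P_B(t)=\lim_{N\to\infty}\frac1N\log Z_N(B,t),$$
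with $Z_0=1$ and $P_\emptyset=-\infty$. For $F\subset\N$ we write $P_F$ for $P_{\{1,\dots,6\}\times F}$.

\begin{thm}[\cite{MUCIFS}]\label{thm:bowen}
Let $\emptyset\ne B\subset I$. The set where $P_B$ is finite is a half-line, on which $P_B$ is continuous and strictly decreasing. The limit set $J_B$ of $\{\phi_e\}_{e\in B}$ satisfies
$$\dim_H J_B=\inf\{t\ge0:P_B(t)\le0\}=\sup\{\dim_H J_{B'}:B'\subset B\text{ finite}\}.$$
If $B$ is finite, then $\dim_H J_B$ is the unique zero of $P_B$.
\end{thm}

In particular $0<h(F)\le2$ for nonempty $F\subset\N$, and $P_F(t)\ge0$ implies $h(F)\ge t$. The next estimate is of a type used in \cite{KZ,dimspec}.

\begin{lm}\label{lm:add}
Let $B,B'\subset I$ be disjoint and let $S=\sum_{e\in B'}\|\phi_e'\|^t$. Then
$$e^{P_B(t)}+K^{-2t}S\le e^{P_{B\cup B'}(t)}\le e^{P_B(t)}+K^tS.$$
\end{lm}

\begin{proof}
By \eqref{eq:quasi}, the ratio $\|\phi'_{\om e\upsilon}\|/\|\phi'_{\om\upsilon}\|$ lies between $K^{-2}\|\phi'_e\|$ and $K\|\phi'_e\|$. Deleting the letters of $B'$ one at a time, we get
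$$\sum_{j=0}^N\binom Nj(K^{-2t}S)^jZ_{N-j}(B,t)\le Z_N(B\cup B',t)\le\sum_{j=0}^N\binom Nj(K^{t}S)^jZ_{N-j}(B,t).$$
Also by \eqref{eq:quasi}, $e^{jP_B(t)}\le Z_j(B,t)\le K^te^{jP_B(t)}$. Apply the binomial theorem and take $N$-th roots.
\end{proof}

It follows that adding a letter to a nonempty finite alphabet strictly increases the dimension.

Throughout, $c$ and $C$ are positive absolute constants whose values may change, and $A\asymp A'$ means $cA\le A'\le CA$.

\section{The best distortion constant of the Apollonian gasket}\label{sec:dist}

The map $\tau(z)=\frac\lambda2\cdot\frac{1+z}{1-z}$ sends the open unit disk onto the right half-plane, and sends $1,\xi,\xi^2$ to $\infty,\frac i2,-\frac i2$. It conjugates $f$ and $z\mapsto\xi z$, respectively, to
$$T(v)=v+1\qquad\text{and}\qquad R(v)=\frac i2+\frac1{v+i/2}.$$
Let $\cU$ consist of the six maps $R^{\pm1}TR^j$, $j=0,1,-1$. Each $U\in\cU$ has the form $U(v)=\gamma+\kappa/(v+\delta)$, where
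\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
U&\gamma&\delta&\kappa\\ \hline
RT&i/2&1+i/2&1\\
RTR&1/2&1/2&i/2\\
RTR^{-1}&1+i/2&1-i/2&-1
\end{array}
\end{equation}
The other three maps have the complex conjugate coefficients.

For a M\"obius map $M$ let $\widetilde M(y)=-M^{-1}(-y)$. This operation reverses compositions and fixes $T$ and $R$. Moreover $\widetilde U(y)=\delta+\kappa/(y+\gamma)$. We have the identity
\begin{equation}\label{eq:dual}
\frac{|M'(x)|}{|y+M(x)|^2}=\frac{|\widetilde M'(y)|}{|x+\widetilde M(y)|^2}.
\end{equation}
Indeed, if $M(x)=\frac{a_1x+a_2}{a_3x+a_4}$ with $a_1a_4-a_2a_3=1$, then both sides equal $|a_3xy+a_1x+a_4y+a_2|^{-2}$.

Define $\rho\in(0,0.36)$ by $\frac{1+\rho}{1-\rho}=\frac{\sqrt5+\sqrt2}{\sqrt3}$, and let
$$D=\tau(\{|q|\le\rho\})=\Big\{y:\Big|y-\tfrac{\sqrt5}2\Big|^2\le\tfrac12\Big\}.$$
This disk is invariant under $R$, and $\re y\ge\frac{\sqrt5-\sqrt2}2>\frac25$ on it. We use the compact convex sets
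\begin{align*}
X&=\{x:0\le\re x\le1,\ |\im x|\le\tfrac12\},\\
Y&=\{y\in D:|\im y|\le\tfrac12,\ \re y-|\im y|\ge\tfrac{\sqrt5}2-1\}.
\end{align*}
Note that $\lambda/2\in Y$.

\begin{lm}\label{lm:inv}
For $n\in\N$ and $U\in\cU$ we have $U(n+X)\subset X$ and $\widetilde U(n+Y)\subset Y$.
\end{lm}

\begin{proof}
Both sets are symmetric about the real axis, so it suffices to treat the three rows of \eqref{eq:table}.

Let $x\in X$ and $w=n+x+\delta$. In the first and third rows, $\re w\ge2$ and $|\im w|\le1$. Hence $0\le\re\frac1w\le\frac12$, and the sign of $\im w$ gives $-\frac14\le\im\frac\kappa w\le0$. In the second row, $|U(n+x)-\frac12|\le\frac13$. In each case $U(n+x)\in X$.

Now let $y\in Y$, let $\Phi=\frac{1+\sqrt5}2$, and write $w=n+y+\frac i2=a+ib$. Then
$$a>\tfrac75,\qquad 0\le b\le1,\qquad a+b\ge\Phi.$$
The three points $\widetilde U(n+y)$ are
$$y_0=1+\frac i2+\frac1w,\qquad y_1=R(y_0)=\frac12+\frac{i/2}{n+y+1/2},\qquad y_2=R^{-1}(y_0)=1-\frac i2-\frac1{w+1}.$$
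Multiplying $|y_0-\frac{\sqrt5}2|^2\le\frac12$ by $|w|^2$ and using $\sqrt5-2=\Phi^{-3}$, we see that $y_0\in D$ if and only if
$$a^2+b^2+a+\Phi^3b\ge\Phi^3.$$
This holds: since $a^2\ge2\Phi a-\Phi^2$ and $2\Phi+1=\Phi^3$, the left side is at least $\Phi^3(a+b)-\Phi^2\ge\Phi^4-\Phi^2=\Phi^3$. So $y_0,y_1,y_2\in D$.

It remains to check the two other conditions defining $Y$. For $y_0$ they follow from $\re y_0\ge1$ and $\im y_0=\frac12-b/|w|^2\in[-\frac12,\frac12]$. For $y_1$ they follow from $|y_1-\frac12|\le\frac5{19}$ and $\frac12-\frac{5\sqrt2}{19}>0.12>\frac{\sqrt5}2-1$. Finally, $\im y_2=-\frac12+b/|w+1|^2\in[-\frac12,0]$ and
$$\re y_2-|\im y_2|=\frac12-\frac{a+1-b}{(a+1)^2+b^2}\ge\frac12-\frac1{a+1+b}\ge\frac12-\Phi^{-2}=\frac{\sqrt5}2-1.\qedhere$$
\end{proof}

Let $\om=(k_1,n_1)\cdots(k_N,n_N)$. Put $k_{N+1}=0$ and $U_j=R^{(-1)^{k_j}}TR^{k_{j+1}}\in\cU$. By \eqref{eq:system},
$$\tau\phi_\om\tau^{-1}=R^{k_1}M_\om,\qquad\text{where }M_\om=T^{n_1}U_1\cdots T^{n_N}U_N.$$
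The reversed word is $\widetilde M_\om=\widetilde U_NT^{n_N}\cdots\widetilde U_1T^{n_1}$. Let $y_\om=\widetilde M_\om(\lambda/2)$ and $q_\om=\tau^{-1}(y_\om)$.

\begin{prop}\label{prop:der}
For every nonempty word $\om$ we have $y_\om\in Y$, $|q_\om|\le\rho$ and
\begin{equation}\label{eq:der}
|\phi'_\om(z)|=\frac{|\phi'_\om(0)|}{|1-q_\om z|^2}\quad(z\in\D),\qquad |\phi'_\om(0)|=\frac{3\,|\widetilde M_\om'(\lambda/2)|}{|y_\om+\lambda/2|^2}.
\end{equation}
\end{prop}

\begin{proof}
The first two claims follow from Lemma \ref{lm:inv}. We have $(\tau^{-1})'(v)=\lambda/(v+\lambda/2)^2$, and rotations do not affect $|\phi'_\om|$. So \eqref{eq:dual} gives
$$|\phi'_\om(z)|=\lambda|\tau'(z)|\frac{|M'_\om(\tau(z))|}{|\lambda/2+M_\om(\tau(z))|^2}=\lambda|\tau'(z)|\frac{|\widetilde M'_\om(\lambda/2)|}{|\tau(z)+y_\om|^2}.$$
Now use $\tau'(z)=\lambda/(1-z)^2$ and $(1-z)(\tau(z)+y_\om)=(y_\om+\lambda/2)(1-q_\om z)$.
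\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dist}]
By Proposition \ref{prop:der},
$$\frac{\max_\D|\phi'_\om|}{\min_\D|\phi'_\om|}=\Big(\frac{1+|q_\om|}{1-|q_\om|}\Big)^2\le\Big(\frac{1+\rho}{1-\rho}\Big)^2=\frac{7+2\sqrt{10}}3.$$
Let $\om$ be the letter $(2,1)$ repeated $N$ times, so that $\widetilde M_\om=TRT(R^{-1}TRT)^{N-1}$. In the variable $w=1+y+\frac i2$, the map $R^{-1}TRT$ is $w\mapsto2-\frac1{w+1}$. It is a contraction of $Y$ with fixed point $w=\Phi$. Hence $y_\om\to1+\frac i2+\frac1\Phi=\Phi+\frac i2$ as $N\to\infty$. This point lies on $\partial D$, so $|q_\om|\to\rho$.
\end{proof}

We also record the data of a single letter. Since $RT(\lambda/2)=\frac12+i\frac{\lambda-1}2$ and $|(RT)'(\lambda/2)|=2-\lambda$, we have
\begin{equation}\label{eq:eps}
|\phi'_{k,n}(0)|=\ve_n:=\frac{3(2-\lambda)}{n^2+(1+\lambda)n+2}.
\end{equation}
The six points $\phi_{k,n}(0)$ are $\xi^jz_n$ and $\xi^j\bar z_n$, $j=0,1,2$, where $z_n=\tau^{-1}(n+\frac12+i\frac{\lambda-1}2)$ satisfies
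\begin{equation}\label{eq:zn}
|z_n|^2=1-\frac{\lambda(2n+1)}{n^2+(1+\lambda)n+2}.
\end{equation}
In particular $\|\phi'_{k,n}\|\asymp n^{-2}$, and Lemma \ref{lm:add} with $B=\emptyset$ gives
\begin{equation}\label{eq:rough}
e^{P_F(t)}\asymp\sum_{n\in F}n^{-2t}\qquad(F\subset\N,\ 0<t\le2).
\end{equation}

\section{Pressure estimates for symmetric subsystems}\label{sec:press}

In this section $0<t\le2$. Lemma \ref{lm:inv} lets us define operators on $C(X)$ and on $C(Y)$ by
$$\cL_{F,t}g(x)=\sum_{n\in F}\sum_{U\in\cU}|U'(n+x)|^tg(U(n+x)),\qquad
\tL_{F,t}g(y)=\sum_{n\in F}\sum_{U\in\cU}|\widetilde U'(n+y)|^tg(\widetilde U(n+y)).$$
Let $p$ be one of the functions $|U'(n+\cdot)|$ on $X$ or $|\widetilde U'(n+\cdot)|$ on $Y$. By \eqref{eq:table} and $\re y>\frac25$,
\begin{equation}\label{eq:weights}
cn^{-2}\le p\le\min\{n^{-2},\tfrac35\},\qquad\Lip(\log p^t)\le4.
\end{equation}
If $F\neq\emptyset$ and $P_F(t)<\infty$, both operators are bounded, by \eqref{eq:rough}. By the Schauder--Tychonoff theorem, each of them has an \emph{eigenmeasure}, that is, a probability measure which is an eigenvector of the dual operator.

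\begin{prop}\label{prop:comp}
Let $F,G\subset\N$ be nonempty, with $P_F(t),P_G(t)<\infty$. Let $\alpha$ be an eigenmeasure of $\cL_{G,t}$ and $\beta$ an eigenmeasure of $\tL_{F,t}$. Their eigenvalues are $e^{P_G(t)}$ and $e^{P_F(t)}$, and
\begin{equation}\label{eq:comp}
e^{P_G(t)-P_F(t)}=\frac{\sum_{m\in G}W(m)}{\sum_{m\in F}W(m)},\qquad\text{where }W(m)=\iint\frac{d\alpha(x)\,d\beta(y)}{|m+x+y|^{2t}}.
\end{equation}
\end{prop}

\begin{proof}
Call the eigenvalues $\mu_\alpha$ and $\mu_\beta$. By \eqref{eq:dual}, for all $m,n\in\N$,
$$\sum_{U\in\cU}\iint\frac{|U'(m+x)|^t}{|n+y+U(m+x)|^{2t}}\,d\alpha\,d\beta=\sum_{U\in\cU}\iint\frac{|\widetilde U'(n+y)|^t}{|m+x+\widetilde U(n+y)|^{2t}}\,d\alpha\,d\beta.$$
The sum of the left side over $m\in G$ is $\mu_\alpha W(n)$. The sum of the right side over $n\in F$ is $\mu_\beta W(m)$. Summing over both indices therefore gives
\begin{equation}\label{eq:mu}
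\mu_\alpha\sum_{n\in F}W(n)=\mu_\beta\sum_{m\in G}W(m).
\end{equation}

By \eqref{eq:weights} and induction, $\Lip(\log\tL_{F,t}^N1)\le10$. Hence $\mu_\beta^N=\int\tL^N_{F,t}1\,d\beta\asymp\tL^N_{F,t}1(\lambda/2)$. Let $\om$ range over the words of length $N$ with digits in $F$, and $j$ over $\{0,1,2\}$. The maps $R^j\widetilde M_\om$ then run three times through the compositions that occur in $\tL^N_{F,t}$. Since $y_\om\in D$ and $|R'|\asymp1$ on $D$, \eqref{eq:der} gives
$$\tL^N_{F,t}1(\lambda/2)\asymp\sum_\om\|\phi'_\om\|^t.$$
So $\mu_\beta=e^{P_F(t)}$. Applying \eqref{eq:mu} with $F=G$ shows that $\mu_\alpha=e^{P_G(t)}$. Now \eqref{eq:comp} is \eqref{eq:mu}.
\end{proof}

\begin{cor}\label{cor:comp}
Let $F\subset\N$.
\begin{enumerate}
\item If $n<m$ and $n,m\notin F$, then $h(F\cup\{m\})\le h(F\cup\{n\})$.
\item Let $F\subset[1,n)$, let $G\subset\N\cap(n,\infty)$, and suppose that for some $s\ge h(F\cup\{n\})$
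$$\sum_{m\in G}\Big(\frac{n+2/5}{m+2/5}\Big)^{2s}\ge1.$$
Then $h(F\cup\{n\})\le h(F\cup G)$.
\end{enumerate}
\end{cor}

\begin{proof}
For $x\in X$ and $y\in Y$ we have $\re(x+y)>\frac25$. So for $n<m$,
$$1\le\frac{|m+x+y|}{|n+x+y|}\le1+\frac{m-n}{|n+x+y|}\le\frac{m+2/5}{n+2/5}.$$
Thus $W(m)\le W(n)$. By \eqref{eq:rough} and \eqref{eq:comp}, $P_{F\cup\{m\}}\le P_{F\cup\{n\}}$ on $(0,2]$, which proves (1).

For (2) let $t=h(F\cup\{n\})\le s$. If $P_{F\cup G}(t)$ is finite, we compare $F\cup G$ with $F\cup\{n\}$ by \eqref{eq:comp}. The hypothesis gives $\sum_{m\in G}W(m)\ge W(n)$, so $P_{F\cup G}(t)\ge P_{F\cup\{n\}}(t)=0$. Whether or not this pressure is finite, it follows that $h(F\cup G)\ge t$.
\end{proof}

We need rough bounds for the dimensions of a few finite subsystems.

\begin{prop}\label{prop:bounds}
We have $h(\{5\})<\frac12<h(\{4\})$ and
$$h(\{1\})<1,\quad h(\{1,2\})<\tfrac43,\quad h(\{1,2,3\})<\tfrac32,\quad h(\{5,6\})<\tfrac34,\quad h(\{3,\dots,7\})<1.$$
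\end{prop}

\begin{proof}
Let $Q_t(w)=\frac13\sum_{j=0}^2|1-\xi^jw|^{-2t}$. By the chain rule and \eqref{eq:der}, for every word $\om$,
$$\sum_{k=1}^6|\phi'_{\om(k,n)}(0)|^t=3\ve_n^t\big(Q_t(q_\om z_n)+Q_t(q_\om\bar z_n)\big)\,|\phi'_\om(0)|^t.$$
For $n\le7$, \eqref{eq:zn} gives $|z_n|<0.8$, so $|q_\om z_n|<0.29$. Hence, for nonempty $F\subset\{1,\dots,7\}$,
$$6\min_{|w|\le0.29}Q_t(w)\sum_{n\in F}\ve_n^t\le e^{P_F(t)}\le6\max_{|w|\le0.29}Q_t(w)\sum_{n\in F}\ve_n^t.$$
Let $r=|w|\le0.29$. Averaging the Poisson kernel gives
$$Q_1(w)=\frac{1-r^6}{(1-r^2)|1-w^3|^2}\le\frac{1+r^3}{(1-r^2)(1-r^3)}<1.15.$$
So $Q_t\le1.15^t$ for $t\le1$, by concavity. For $t\ge1$ we have $Q_t\le1.15\cdot2^{t-1}$, because $0.71^{-2}<2$. By \eqref{eq:eps},
$$\ve_1<0.141,\quad\ve_2<0.071,\quad\ve_3<0.042,\quad\ve_4<0.028,\quad\ve_7<\ve_6<\ve_5<0.02.$$
The upper bounds now follow from the table.
$$\begin{array}{c|c|l}
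F&t&\text{upper bound for }e^{P_F(t)}\\ \hline
\{5\}&1/2&6\cdot0.023^{1/2}<0.92\\
\{5,6\}&3/4&12\cdot0.023^{3/4}<0.72\\
\{3,\dots,7\}&1&6.9\cdot0.13<0.90\\
\{1\}&1&6.9\cdot0.141<0.98\\
\{1,2\}&4/3&6.9\cdot0.212\cdot0.282^{1/3}<0.97\\
\{1,2,3\}&3/2&6.9\cdot0.254\cdot0.282^{1/2}<0.94
\end{array}$$

For the lower bound write $(1-w)^{-1/2}=\sum_jb_jw^j$. Here $b_0=1$, $b_1=\frac12$, $0<b_j\le1$ for all $j$, and $b_j\le\frac5{16}$ for $j\ge3$. Thus, for $r\le0.29$,
$$Q_{1/2}(w)=\sum_{j\equiv l\ (\mathrm{mod}\ 3)}b_jb_lw^j\bar w^l\ge1+\frac{r^2}4-\frac58\cdot\frac{r^3}{(1-r^2)(1-r^3)}\ge1.$$
So $e^{P_{\{4\}}(1/2)}\ge6\sqrt{\ve_4}$. The inequality $\ve_4>\frac1{36}$ is equivalent to $97>56\sqrt3$, that is, to $9409>9408$.
\end{proof}

The rest of this section is needed only for Theorem \ref{thm:crit}. We first show that eigenmeasures depend on the operator in a Lipschitz way, with a constant independent of the digit sets. The cone argument is the usual one from the Ruelle--Perron--Frobenius theorem \cite{bowen}.

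\begin{lm}\label{lm:stab}
Let $\cT_1,\cT_2$ be two bounded operators of the form $\cL_{F,t}$, or two of the form $\tL_{F,t}$, with possibly different $F$ and $t$. Let $\nu_1,\nu_2$ be eigenmeasures for them, and suppose that the eigenvalue $\mu_2$ of $\nu_2$ is at least $1$. Then, for every real Lipschitz function $g$,
$$|\nu_1(g)-\nu_2(g)|\le C\Lip(g)\,\|\cT_1-\cT_2\|,$$
where $\|\cdot\|$ is the operator norm for the supremum norm.
\end{lm}

\begin{proof}
Let $\cT=\cT_2/\mu_2$. Let $\cK_A$ be the set of positive functions $g$ with $\Lip(\log g)\le A$ and $\nu_2(g)=1$. By \eqref{eq:weights}, $\cT\cK_{40}\subset\cK_{30}$. The sets $X$ and $Y$ are convex and have diameter less than $2$, so $e^{-80}\le g\le e^{80}$ for $g\in\cK_{40}$.

Put $\vartheta=e^{-80}/4$. If $g\in\cK_{30}$, then $g-\vartheta\ge\frac34g$, and hence $(g-\vartheta)/(1-\vartheta)\in\cK_{40}$. So $\cT$ maps a difference of two elements of $\cK_{40}$ to $1-\vartheta$ times such a difference, and
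$$\|\cT^j(g_1-g_2)\|_\infty\le e^{80}(1-\vartheta)^j\qquad(g_1,g_2\in\cK_{40}).$$
Taking $g_1=\cT1$ and $g_2=1$, we see that $\cT^j1$ converges to some $u\in\cK_{40}$ with $\cT u=u$.

We may assume that $\nu_2(g)=0$ and $\Lip(g)\le\frac14$. Then $1+g\in\cK_{40}$. So $v=\sum_{j\ge0}\cT^jg$ satisfies $\|v\|_\infty\le C$ and $v-\cT v=g$. Subtracting a multiple of $u$ preserves these two properties and lets us assume $\nu_1(v)=0$. Then $\nu_1(\cT_1v)=0$ as well, and
$$\nu_1(g)=-\nu_1(\cT v)=\mu_2^{-1}\nu_1\big((\cT_1-\cT_2)v\big).\qedhere$$
\end{proof}

\begin{prop}\label{prop:key}
There is an absolute constant $N_0$ with the following property. Let $n>N_0$, let $F_1\subset F_2\subset\{1,\dots,n-1\}$, and let $G\subset\{n+1,n+2,\dots\}$ be nonempty. Then
$$h(F_2\cup\{n\})\le h(F_2\cup G)\quad\Longrightarrow\quad h(F_1\cup\{n\})\le h(F_1\cup G).$$
\end{prop}

\begin{proof}
Suppose that the implication fails for some $n\ge3$. We show that $n$ is bounded by an absolute constant. Put $t_i=h(F_i\cup\{n\})$. Since $F_1\ne F_2$, we have $\Delta:=t_2-t_1>0$. Since $h(F_1\cup G)<t_1$, we have $P_{F_1\cup G}(t_1)<0$. By \eqref{eq:rough},
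\begin{equation}\label{eq:mass}
\sum_{m\in F_1\cup\{n\}\cup G}m^{-2t_1}\le C.
\end{equation}
Hence $P_{F_2\cup G}$ is finite and continuous near $t_2$. It is positive to the left of $t_2$, so $P_{F_2\cup G}(t_2)\ge0$.

Let $\alpha_i$ be an eigenmeasure of $\cL_{F_i\cup G,t_i}$, and $\beta_i$ one of $\tL_{F_i\cup\{n\},t_i}$. Define
$$V_i(u)=\iint|1+u(x+y)|^{-2t_i}\,d\alpha_i(x)\,d\beta_i(y)\quad(0\le u\le1),\qquad r_i(m)=\frac{V_i(1/m)}{V_i(1/n)}.$$
Then $V_i\asymp1$ and $r_i\asymp1$. The function $W$ in \eqref{eq:comp} for the pair $\alpha_i,\beta_i$ is $m^{-2t_i}V_i(1/m)$. As $P_{F_i\cup\{n\}}(t_i)=0$, Proposition \ref{prop:comp} gives
\begin{equation}\label{eq:two}
\sum_{m\in G}\Big(\frac nm\Big)^{2t_1}r_1(m)<1\le\sum_{m\in G}\Big(\frac nm\Big)^{2t_2}r_2(m).
\end{equation}
Put
$$a_m=\Big(\frac nm\Big)^{2t_2},\qquad\sigma=\sum_{m\in G}\Big[\Big(\frac nm\Big)^{2t_1}-a_m\Big],\qquad\eta=\Delta\log n+\sigma.$$
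By the first inequality in \eqref{eq:two}, $0<\sigma<\infty$ and $\sum_{m\in G}a_m\le C$.

\textbf{Step 1.} We claim that
\begin{equation}\label{eq:opdiff}
\|\cL_{F_1\cup G,t_1}-\cL_{F_2\cup G,t_2}\|+\|\tL_{F_1\cup\{n\},t_1}-\tL_{F_2\cup\{n\},t_2}\|\le C\eta.
\end{equation}
A word $\om$ of length $N$ with digits at most $n$ has $\|\phi'_\om\|\ge(c/n^2)^N$. Hence $P_{F_1\cup\{n\}}(t_2)\ge-C\Delta\log n$. By Lemma \ref{lm:add},
$$\sum_{m\in F_2\setminus F_1}m^{-2t_2}\le C\big(1-e^{P_{F_1\cup\{n\}}(t_2)}\big)\le C\Delta\log n.$$
This bounds the contribution of the digits in $F_2\setminus F_1$ to \eqref{eq:opdiff}.

By \eqref{eq:weights}, any other digit $m$ contributes at most $Cm^{-2t_1}\big(1-(c/m^2)^\Delta\big)$. The last factor is at most $C\Delta\log n$ if $m\le n$. It is at most $C\Delta\log n+1-(n/m)^{2\Delta}$ if $m>n$. Summing with the help of \eqref{eq:mass}, we get at most $C\Delta\log n+Cn^{-2t_1}\sigma$. This proves \eqref{eq:opdiff}.

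\textbf{Step 2.} The measures $\alpha_2$ and $\beta_2$ have eigenvalues at least $1$, so Lemma \ref{lm:stab} applies to both pairs of operators. The function $|1+u(x+y)|^{-2t}$ and its $u$-derivative are bounded and Lipschitz in $(x,y,t)\in X\times Y\times[0,2]$, uniformly in $u\in[0,1]$. Together with \eqref{eq:opdiff} and $\Delta\le\eta$, this gives
$$|V_1-V_2|+|V_1'-V_2'|\le C\eta.$$
Hence $|(\log(V_1/V_2))'|\le C\eta$. Integrating from $1/m$ to $1/n$ and using $r_i\asymp1$, we obtain
$$|r_1(m)-r_2(m)|\le C\eta\Big(\frac1n-\frac1m\Big)\qquad(m\in G).$$

\textbf{Step 3.} Subtracting the two sums in \eqref{eq:two} gives
$$0<\sum_{m\in G}a_m\big(r_2(m)-r_1(m)\big)-\sum_{m\in G}\Big[\Big(\frac nm\Big)^{2t_1}-a_m\Big]r_1(m)\le C\eta\sum_{m\in G}a_m\Big(\frac1n-\frac1m\Big)-c\sigma.$$
Now
$$\frac1n-\frac1m\le\frac1n\min\Big\{1,\log\frac mn\Big\}\qquad\text{and}\qquad\sigma=\sum_{m\in G}a_m\Big[\Big(\frac mn\Big)^{2\Delta}-1\Big]\ge2\Delta\sum_{m\in G}a_m\log\frac mn.$$
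Therefore
$$\eta\sum_{m\in G}a_m\Big(\frac1n-\frac1m\Big)\le\frac{\sigma\log n}{2n}+\frac{C\sigma}n.$$
We conclude that $c\sigma<C\sigma(\log n)/n$. Since $0<\sigma<\infty$, this bounds $n$.
\end{proof}

\section{The symmetric dimension spectrum of the Apollonian gasket}\label{sec:spec}

Let $E\subset\N$ be infinite. We call a digit $n\in E$ \emph{replaceable} if
$$h(F\cup\{n\})\le h(F\cup E_{>n})\qquad\text{for all }F\subset E_{<n}.$$
The next lemma is the greedy construction of \cite{KZ,dimspec}, applied to digits instead of letters.

\begin{lm}\label{lm:greedy}
Let $N\ge0$. If every $n\in E_{>N}$ is replaceable, then \eqref{eq:union} holds. In particular, if every $n\in E$ is replaceable, then $\DSs(E)=[0,h(E)]$.
\end{lm}

\begin{proof}
The inclusion $\subset$ holds because $h$ is monotone. Conversely, let $F_0\subset E_{\le N}$ and $h(F_0)<t\le h(F_0\cup E_{>N})$. Starting from $F_0$, examine the digits of $E_{>N}$ in increasing order. Accept a digit if the enlarged set still has dimension less than $t$, and reject it otherwise. Let $F$ be the resulting set. By Theorem \ref{thm:bowen}, $h(F)\le t$.

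We have $h(F_{\le n}\cup E_{>n})\ge t$ for all $n\ge N$. Indeed, this holds for $n=N$, and accepting a digit does not change the set $F_{\le n}\cup E_{>n}$. If $n$ is rejected, then
$$t\le h(F_{<n}\cup\{n\})\le h(F_{<n}\cup E_{>n}).$$
If only finitely many digits are rejected, then $F=F_{\le n}\cup E_{>n}$ for large $n$, and so $h(F)=t$.

Suppose that infinitely many digits are rejected and that $h(F)<s<t$. Then $P_F(s)<0$. By Lemma \ref{lm:add}, $P_{F\cup\{n\}}(s)<0$ for all large $n$, so $h(F\cup\{n\})\le s$. But $h(F\cup\{n\})\ge t$ for every rejected $n$, a contradiction. Hence $h(F)=t$ in this case too.
\end{proof}

For $b,t>0$ let
$$\Sigma(b,t)=\sum_{j=1}^\infty\Big(\frac b{b+j}\Big)^{2t}.$$
This increases with $b$, decreases with $t$, and is infinite for $t\le\frac12$. By Corollary \ref{cor:comp}(2), if $E$ is an arithmetic progression with difference $d$, then $n\in E$ is replaceable whenever
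\begin{equation}\label{eq:test}
\Sigma\Big(\frac{n+2/5}d,\,h(E_{\le n})\Big)\ge1.
\end{equation}
For $t>\frac12$, convexity and the trapezoid rule give
$$\Sigma(b,t)\ge\Big(\frac b{b+1}\Big)^{2t}+\Big(\frac b{b+2}\Big)^{2t}\Big(\frac12+\frac{b+2}{2t-1}\Big).$$
Evaluating the right side, we obtain the following lower bounds.
\begin{equation}\label{eq:sigma}
\begin{array}{c|ccccc}
(b,t)&(1,\frac34)&(\frac75,1)&(\frac{12}5,\frac43)&(\frac{17}5,\frac32)&(\frac{22}5,2)\\ \hline
\Sigma(b,t)>&1.6&1.001&1.01&1.2&1.02
\end{array}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $E=\{N,N+1,\dots\}$ and $n\in E$. By Proposition \ref{prop:bounds}, $h(E_{\le n})$ is less than $1$, $\frac43$ and $\frac32$ for $n=1$, $2$ and $3$, respectively. For $n\ge4$ it is at most $2$. The last four columns of \eqref{eq:sigma} now give \eqref{eq:test} with $d=1$. So every $n\in E$ is replaceable, and Lemma \ref{lm:greedy} applies.
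\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Let $N_0$ be as in Proposition \ref{prop:key}.

(1) If $F\subset E$ contains $E_{\le n}$, then $h(F)\ge h(E_{\le n})$. Otherwise $F$ omits some $m\in E_{\le n}$, and Corollary \ref{cor:comp}(1) gives
$$h(F)\le h(E\setminus\{m\})\le h(E\setminus\{n\}).$$

(2) Apply Proposition \ref{prop:key} with $F_2=E_{<n}$ and $G=E_{>n}$. It shows that a digit $n>N_0$ satisfying $(*_n)$ is replaceable. Now use Lemma \ref{lm:greedy}.

(3) By (2), (c) implies (a). The numbers $h(E_{\le n})$, $n\in E$, lie in $\DSs(E)$ and increase strictly to $h(E)$. If (a) holds, one of the intervals contains infinitely many of them, and (b) follows. If (c) fails, then (1) yields gaps whose right endpoints tend to $h(E)$, so (b) fails.

(4) Necessity follows from (1). Conversely, suppose that $(*_n)$ holds for all $n\in E$. For $n=\min E$ this says exactly that $n$ is replaceable. All other digits of $E$ exceed $N_0$, so they are replaceable as in (2). Lemma \ref{lm:greedy} finishes the proof.
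\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prog}]
Let $a\ge5$ and $n=a+jd$ with $j\ge0$. Put $b=(n+\frac25)/d>j$ and $t=h(E_{\le n})$. We check \eqref{eq:test} using Corollary \ref{cor:comp}(1), Proposition \ref{prop:bounds} and \eqref{eq:sigma}.
\begin{itemize}
\item If $j=0$, then $t\le h(\{5\})<\frac12$, so $\Sigma(b,t)=\infty$.
\item If $j=1$, then $t\le h(\{5,6\})<\frac34$, so $\Sigma(b,t)\ge\Sigma(1,\frac34)>1$.
\item If $2\le j\le4$, then $t\le h(\{3,\dots,7\})<1$, so $\Sigma(b,t)\ge\Sigma(\frac75,1)>1$.
\item If $j\ge5$, then $\Sigma(b,t)\ge\Sigma(\frac{22}5,2)>1$.
\end{itemize}
By Lemma \ref{lm:greedy}, $[0,h(E)]=\DSs(E)\subset DS(\cA_E)\subset[0,h(E)]$.

Now let $a\le4$, so that $h(\{a\})\ge h(\{4\})>\frac12$. Each five-element subset $B$ of $\{1,\dots,6\}\times\{a\}$ has $\dim_HJ_B<h(\{a\})$. We can therefore choose $s\in(\frac12,h(\{a\}))$ with $P_B(s)<0$ for all six such sets. Since $\sum_{j\ge1}(a+jd)^{-2s}\to0$ as $d\to\infty$, Lemma \ref{lm:add} shows that, for large $d$, every subsystem of $\cA_E$ which omits a letter with digit $a$ has dimension at most $s$. Every other subsystem has dimension at least $h(\{a\})$. So both spectra miss $(s,h(\{a\}))$, while both contain $0$ and $h(\{a\})$.
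\end{proof}

\begin{remark}
Suppose that the ratio of consecutive elements of $E$ tends to $1$, as it does for the primes or the squares. Corollary \ref{cor:comp}(2) with $s=2$ then shows that all large digits of $E$ are replaceable. Hence $\DSs(E)$ is a finite union of intervals.
\end{remark}

\begin{remark}\label{rem:open}
We expect that Theorem \ref{thm:crit}(4) holds for every infinite $E\subset\N$, but we have not proved this. It would follow from Proposition \ref{prop:key} for all $n$. Our proof of that proposition relies on the smallness of $(\log n)/n$, and gives a computable but very large $N_0$. For small digits, Corollary \ref{cor:comp}(2) provides a sufficient condition and $(*_n)$ a necessary one. Theorems \ref{thm:main}, \ref{thm:prog} and \ref{thm:dist} do not depend on $N_0$.
\end{remark}

\end{document}
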